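\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{maintheorem}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}

\title{A short proof that maximal rigid objects without loops in
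connected 2-CY categories are cluster-tilting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Confirming a conjecture of Buan, Iyama, Reiten and Scott, Xu and Ouyang
showed that in a connected Hom-finite triangulated 2-CY category, a
non-zero maximal rigid object whose quiver has no loops is
cluster-tilting. We prove this directly from the definitions, using only
cones of left approximations. No subfactor categories, exchange theorem
or AR-triangles are needed. The proof also allows a weaker notion of
connectedness.
\end{abstract}

\section{Introduction}

Triangulated 2-Calabi-Yau (2-CY) categories provide categorical models
for the cluster algebras of Fomin and Zelevinsky \cite{fz}. The first
examples used in this way were cluster categories \cite{bmrrt} and stable
module categories of preprojective algebras of Dynkin type \cite{gls}. In
these models the role of clusters is played by cluster-tilting objects.

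Every cluster-tilting object is maximal rigid. The two notions agree as
soon as one cluster-tilting object exists \cite{birs,zz}, but they differ
for certain curve singularities \cite{bikr} and for cluster tubes
\cite{bmv}. Buan, Iyama, Reiten and Scott proposed a sufficient condition
that can be read off from the quiver of the object.

\begin{conjecture}[{\cite[Conjecture II.1.9]{birs}}]
In a connected Hom-finite triangulated $2$-CY category, a maximal rigid
object is cluster-tilting provided that its quiver has neither loops nor
$2$-cycles.
\end{conjecture}

Xu and Ouyang \cite[Theorems 3.6 and 3.6$'$]{xo} proved the conjecture,
taking ``connected'' to mean that the AR-quiver is connected, and showed
that 2-cycles may be allowed. Theirs is the only earlier proof we know
of. For each indecomposable summand of the maximal rigid object they pass
to a subfactor category, which is triangulated and 2-CY by theorems of
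Iyama and Yoshino \cite[Theorems 4.2 and 4.7]{iy}. There they identify
two AR-triangles, using the theorem that an almost complete maximal rigid
object has exactly two complements \cite[Corollary 3.3]{zz} and a
computation of the extensions between the complements. They finish by
propagating a vanishing condition along the AR-quiver of the original
category.

We give a proof that uses none of these tools. It needs connectedness
only in the weaker sense that the category is not a direct sum of two
non-zero triangulated subcategories.

\begin{maintheorem}
Suppose that $T$ is a non-zero maximal rigid object of a connected
Hom-finite triangulated $2$-CY category $\cC$, and that the quiver of $T$
has no loops. Then $T$ is cluster-tilting.
\end{maintheorem}

The assumption $T\neq0$ is tacit in \cite{birs,xo} and cannot be dropped
(Example \ref{zero}).

The central step is Lemma \ref{key}: if $\Ext^1(T,X)=0$ and $X$ has no
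summand in common with $T$, then all morphisms between $T$ and $X$
vanish. This statement is due to Xu and Ouyang, who obtain it from
subfactor categories in the course of proving \cite[Theorem 3.5]{xo}.
What is new here is its proof, by a single morphism of triangles, and the
deduction that these objects $X$ form a direct factor of $\cC$. The two
lemmas that precede it are standard, and we prove them as well, so the
theorem depends on no result from the papers cited.

Section 2 fixes the terminology. Section 3 contains the proof, followed
by a corollary and two examples concerning the hypotheses.

\section{Preliminaries}

As in \cite{xo}, we work with a Hom-finite Krull-Schmidt triangulated
category $\cC$ over an algebraically closed field $k$. We write $[1]$ for
the shift, $\cC(X,Y)$ for the space of morphisms, and
$\Ext^1(X,Y)=\cC(X,Y[1])$. Subcategories are full and closed under
isomorphisms. For an object or subcategory $\cX$, put
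\[
\cX^\perp=\{M\mid \cC(\cX,M)=0\},\qquad
{}^\perp\cX=\{M\mid \cC(M,\cX)=0\}.
\]

For an object $D$, the subcategory $\add D$ consists of the direct
summands of finite direct sums of copies of $D$. A \emph{left
$\add D$-approximation} of an object $A$ is a morphism $A\to D'$, with
$D'\in\add D$, through which every morphism from $A$ to an object of
$\add D$ factors. One always exists: take the morphism $A\to D^m$ whose
components form a basis of $\cC(A,D)$. Our approximations need not be
minimal.

We assume throughout that $\cC$ is \emph{$2$-CY}, meaning that
$\Ext^1(X,Y)$ is bifunctorially isomorphic to the $k$-dual of
$\Ext^1(Y,X)$. The proof uses only the consequence
\begin{equation}\label{sym}
\Ext^1(X,Y)=0\iff\Ext^1(Y,X)=0.
\end{equation}

\begin{definition}
An object $T$ is \emph{rigid} if $\Ext^1(T,T)=0$. A rigid object $T$ is
\begin{itemize}
\item \emph{maximal rigid} if $M\in\add T$ whenever $T\oplus M$ is rigid;
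\item \emph{cluster-tilting} if $M\in\add T$ whenever $\Ext^1(T,M)=0$.
\end{itemize}
\end{definition}

The last condition agrees with the usual two-sided definition, by
\eqref{sym} and because $\add T$ is automatically functorially finite.

Let $T_1,\dots,T_n$ represent the isomorphism classes of indecomposable
summands of $T$, and let $\rad$ be the radical of the category $\add T$.
Thus $\rad(T_i,T_j)$ consists of the non-isomorphisms $T_i\to T_j$. The
\emph{quiver} of $T$ has vertices $1,\dots,n$, with
$\dim_k\rad(T_i,T_j)/\rad^2(T_i,T_j)$ arrows from $i$ to $j$. So it has
no loops exactly when $\rad(T_i,T_i)=\rad^2(T_i,T_i)$ for all $i$. All
these notions depend only on $\add T$. We therefore take
$T=T_1\oplus\dots\oplus T_n$, and write $T/T_i=\bigoplus_{j\neq i}T_j$.

\begin{definition}\label{conn}
For subcategories $\cA$ and $\cB$, we write $\cC=\cA\oplus\cB$ if
$\cC(\cA,\cB)=0=\cC(\cB,\cA)$ and every object of $\cC$ is the direct sum
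of an object of $\cA$ and an object of $\cB$. We call $\cC$
\emph{connected} if it has no such decomposition in which $\cA$ and $\cB$
are non-zero triangulated subcategories.
\end{definition}

\begin{remark}
Such categories are called indecomposable in \cite{zz2}. If
$\cC=\cA\oplus\cB$, then every indecomposable object lies in exactly one
of $\cA$ and $\cB$, and no irreducible morphism joins the two. Hence a
category with connected AR-quiver is connected in our sense, and Theorem
\ref{main} contains the theorem of \cite{xo}.
\end{remark}

\section{Main Proof}

The first lemma is the usual reformulation of the absence of loops;
compare \cite[Lemma 6.1]{gls} and \cite[Lemma 3.3]{xo}.

\begin{lemma}\label{loop}
Suppose that the quiver of $T$ has no loops, and let $f\colon T_i\to B$
be a left $\add(T/T_i)$-approximation. If a morphism from $T_i$ to an
object of $\add T$ is not a split monomorphism, then it factors through
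$f$.
\end{lemma}

\begin{proof}
Let $\mathfrak m=\rad(T_i,T_i)$, and let $I\subseteq\mathfrak m$ be the
ideal of endomorphisms of $T_i$ that factor through $\add(T/T_i)$. By
hypothesis $\mathfrak m=\rad^2(T_i,T_i)=I+\mathfrak m^2$. Since
$\mathfrak m$ is nilpotent, $\mathfrak m=I$. Each component $T_i\to T_j$
of the given morphism either has $j\neq i$ or lies in $\mathfrak m$. So
it factors through $\add(T/T_i)$, and hence through $f$.
\end{proof}

The second lemma is also well known; see \cite[Section 5]{gls} and the
proof of \cite[Lemma 2.4]{zz}.

\begin{lemma}\label{cone}
Let $D$ be a rigid object, and let
\[
A\xrightarrow{\ f\ }D'\xrightarrow{\ g\ }C\xrightarrow{\ h\ }A[1]
\]
be a triangle in which $f$ is a left $\add D$-approximation. Then
$\Ext^1(C,D)=0=\Ext^1(D,C)$. If $A$ is rigid, then so is $D\oplus C$.
\end{lemma}

\begin{proof}
In the exact sequence
\[
\cC(D',D)\to\cC(A,D)\to\Ext^1(C,D)\to\Ext^1(D',D)=0
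\]
the first map is onto. So $\Ext^1(C,D)=0$, and $\Ext^1(D,C)=0$ by
\eqref{sym}.

Now let $A$ be rigid and take $\varphi\colon C\to C[1]$. Since
$\varphi g\in\Ext^1(D',C)=0$, we have $\varphi=\psi h$ for some
$\psi\colon A[1]\to C[1]$. Since $h[1]\psi\in\cC(A[1],A[2])=0$, the
morphism $\psi$, and with it $\varphi$, factors through $D'[1]$. But
$\cC(C,D'[1])=0$, so $\varphi=0$.
\end{proof}

Now fix a maximal rigid object $T$ whose quiver has no loops, and put
\begin{align*}
\cZ&=\{X\mid\Ext^1(T,X)=0\}=\{X\mid\Ext^1(X,T)=0\},\\
\cN&=\{X\in\cZ\mid X\text{ has no non-zero direct summand in }\add T\}.
\end{align*}
By the Krull-Schmidt property, each object of $\cZ$ is the direct sum of
an object of $\add T$ and an object of $\cN$. Thus $T$ is cluster-tilting
if and only if $\cN=0$.

\begin{lemma}\label{key}
If $X\in\cN$, then $\cC(T,X)=0=\cC(X,T)$.
\end{lemma}

\begin{proof}
Let $u\colon T_i\to X$ be any morphism. Choose a left
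$\add(T/T_i)$-approximation $f\colon T_i\to B$ and a left
$\add T$-approximation $v\colon X\to T_X$. Since $T_i$ is not a summand
of $X$, the composite $vu$ is not a split monomorphism. By Lemma
\ref{loop} it factors through $f$, so there is a morphism of triangles
\[
\xymatrix@C=1.3cm{
T_i\ar[r]^{f}\ar[d]_{u}&B\ar[r]\ar[d]&Y\ar[r]^-{\delta}\ar[d]^{h}
  &T_i[1]\ar[d]^{u[1]}\\
X\ar[r]^{v}&T_X\ar[r]&W\ar[r]^-{\varepsilon}&X[1].}
\]
By Lemma \ref{cone}, $Y$ is rigid and $W\in\cZ$. Complete a left
$\add T$-approximation $a$ of $Y$ to a triangle
\[
T''[-1]\longrightarrow Y\xrightarrow{\ a\ }T'\longrightarrow T''.
\]
By Lemma \ref{cone} again, $T\oplus T''$ is rigid. As $T$ is maximal
rigid, $T''\in\add T$.

Now $\cC(T''[-1],W)=0$ because $W\in\cZ$, so $h=h'a$ for some
$h'\colon T'\to W$. Also $\varepsilon h'\in\cC(T',X[1])=0$ because
$X\in\cZ$. Hence
\[
u[1]\,\delta=\varepsilon h=\varepsilon h'a=0,
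\]
which means that $u$ factors through $f$.

The components of $f$ are morphisms $T_i\to T_j$ with $j\neq i$, so they
lie in the radical $J$ of $\End T$. As $i$ and $u$ were arbitrary, the
right $\End T$-module $\cC(T,X)$ satisfies $\cC(T,X)=\cC(T,X)J$. Since
$J$ is nilpotent, $\cC(T,X)=0$.

Passing to $\cC^{\mathrm{op}}$ preserves the hypotheses on $\cC$ and $T$
and leaves $\cN$ unchanged. Therefore $\cC(X,T)=0$ as well.
\end{proof}

\begin{theorem}\label{main}
Suppose that $T$ is a non-zero maximal rigid object of a connected
Hom-finite triangulated $2$-CY category $\cC$, and that the quiver of $T$
has no loops. Then $T$ is cluster-tilting.
\end{theorem}

\begin{proof}
An object of $T^\perp$ or of ${}^\perp T$ has no non-zero summand in
$\add T$, so Lemma \ref{key} gives
$\cN=\cZ\cap T^\perp=\cZ\cap{}^\perp T$. The two descriptions of $\cZ$
say that $T^\perp=\cZ[1]$ and ${}^\perp T=\cZ[-1]$. Hence
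\[
\cN[1]=(\cZ\cap\cZ[-1])[1]=\cZ[1]\cap\cZ=\cN.
\]
It follows that $\cA={}^\perp\cN\cap\cN^\perp$ is a triangulated
subcategory. It contains $\add T$ by Lemma \ref{key}.

Let $M\in\cC$. Applying Lemma \ref{cone} to a left $\add T$-approximation
of $M[-1]$, we get a triangle
\[
M[-1]\longrightarrow T'\longrightarrow T''\oplus X\longrightarrow M
\]
with $T',T''\in\add T$ and $X\in\cN$. The component $T'\to X$ is zero by
Lemma \ref{key}. So $M$ is the direct sum of $X$ and the cone of
$T'\to T''$, and this cone lies in $\cA$. Thus $\cC=\cA\oplus\cN$. In
particular $\cN=\cA^\perp$ is a triangulated subcategory too. Since $\cC$
is connected and $0\neq T\in\cA$, we conclude that $\cN=0$.
\end{proof}

Zhou and Zhu \cite[Theorem 2.6]{zz} proved that if $\cC$ has a
cluster-tilting object, then all its maximal rigid objects are
cluster-tilting. So \cite[Corollary 3.7]{xo} also holds with
connectedness in the sense of Definition \ref{conn}.

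\begin{corollary}
If $\cC$ is connected and some non-zero maximal rigid object has a quiver
without loops, then the maximal rigid objects of $\cC$ are precisely its
cluster-tilting objects.
\end{corollary}

Definition \ref{conn} is strictly weaker than connectedness of the
AR-quiver.

\begin{example}
Let $\cC$ be the cluster category \cite{bmrrt} of the Kronecker quiver
$Q$. Its AR-quiver is disconnected, since each tube of regular
$kQ$-modules is a component. On the other hand, $kQ$ is a cluster-tilting
object whose quiver is connected and has no loops. A 2-CY category having
a cluster-tilting object with connected quiver is connected
\cite[Section 3]{zz2}. So $\cC$ and $kQ$ satisfy the hypotheses of
Theorem \ref{main}, but not those of \cite{xo}.
\end{example}

Under either definition, the zero object has to be excluded.

\begin{example}\label{zero}
The stable module category of $k[x]/(x^2)$ is the category of
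finite-dimensional vector spaces, with shift isomorphic to the identity.
It is 2-CY and its AR-quiver has one vertex. No non-zero object is rigid.
So $0$ is maximal rigid and has empty quiver, but it is not
cluster-tilting.
\end{example}

\end{document}
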